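\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\Fin}{\operatorname{Fin}}
\newcommand{\PTime}{\mathsf{P}}
\newcommand{\problembox}[3]{\par\medskip\noindent
  \fbox{\parbox{0.97\textwidth}{\emph{#1}\\
  \textbf{Input:} #2\\ \textbf{Question:} #3}}\par\medskip}

\begin{document}

\title{A Short Proof for Liveness in Broadcast Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
\emph{Liveness Verification} asks whether a broadcast network, with some number of clients, has an infinite computation in which a client is in a final state infinitely often.
Chini, Meyer, and Saivasan proved the problem $\PTime$-complete.
We give a short proof of their theorem from first principles.
Its one construction consists of two teams of clients that take turns: while one team sends, the other uses the messages to return to the states from which it can send again.
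The proof needs no powerset graph, no normal form for paths, and no linear programming.
After a change to one definition, it also shows that \emph{Fair Liveness Verification} is $\PTime$-complete.
\end{abstract}

\section{Introduction}

A parameterized system runs any number of copies of one program, and verifying it means reasoning about all these numbers at once.
In a broadcast network the copies, called clients, are finite automata.
In each step one client sends a message, and any set of other clients that are able to receive it may do so.

Safety is easy to verify in this model.
A message that can be sent once can be sent any finite number of times by adding clients, so a saturation finds all reachable states~\cite{DSTZ12}.
Liveness is more delicate.
An infinite computation has only finitely many clients, and senders have to be reused.
To repeat a send, a client must return to its earlier state.
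On the way it needs messages from other clients, which then have to return as well.

The liveness problem goes back to~\cite{DSZ10}.
Chini, Meyer, and Saivasan~\cite{CMS19a} proved it $\PTime$-complete.
Their upper bound has three main steps.
They relate cyclic computations to cycles in an exponential graph over tuples of sets of states, using a simulation whose number of clients is exponential in the length of the cycle.
They bring the paths of this graph into a normal form.
Finally, they detect cycles in normal form by a fixed point over constrained successor and predecessor closures.

Our contribution is a proof of the same theorem that works directly on the client automaton and needs none of these steps.
Call a set of messages \emph{renewable} if each of its members is sent on a reachable cycle of the automaton that receives only members of the set.
The messages sent infinitely often in a computation form a renewable set, and the largest renewable set is found by repeated graph search.
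The whole difficulty is to turn a renewable set into an infinite computation.

We do this with two equal teams of clients.
One team is ready to send, and the other has just sent.
Since a broadcast serves any number of receivers, the number of messages needed to bring the second team back does not depend on the size of that team.
We therefore count these messages first and choose the size afterwards.
Once the first team has supplied them, the teams have swapped roles, and the swap can be repeated forever.

The upper bound below uses no earlier result.
The lower bound uses only the hardness of evaluating monotone circuits.
The same argument yields the theorem of~\cite{CMS19a} on fair liveness, without the instrumented network constructed there.

\subsubsection*{Related Work}

Another route to the polynomial upper bound is contained in the work of Bertrand, Fournier, and Sangnier on probabilistic broadcast networks~\cite{BFS14}.
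It passes to vector addition systems with states and relies on the cycle detection of Kosaraju and Sullivan~\cite{KS88}, which is based on linear programming.
For other parameterized models, too, cycles are commonly obtained from linear equations that balance the clients entering and leaving each state~\cite{GS92,ARSZ15,DEGM15}.
Two teams make such balancing unnecessary.

Closest to our algorithm is a later paper of Chini, Meyer, and Saivasan on leader contributor systems, a shared-memory model~\cite{CMS19b}.
It characterizes cycles by strongly connected subgraphs that write the symbols they read, and finds these by a fixed-point iteration.
Renewable sets and the iteration in Lemma~\ref{lem:largest} are the broadcast counterpart of that idea, and we do not claim them as new.
The saturation in Lemma~\ref{lem:reach} and the idea of proving hardness by evaluating a circuit are due to Delzanno, Sangnier, Traverso, and Zavattaro~\cite{DSTZ12}.
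That many clients can imitate a single one is known as the copycat property~\cite{DSTZ12,EGM13,BBM21}.
What we add is the two-team argument of Lemma~\ref{lem:teams} and the short proof it leads to.

\section{Broadcast Networks}

We use the model of~\cite{CMS19a}.
A \emph{broadcast network} $\mathcal N=(D,P)$ has a finite set $D$ of messages and a finite automaton $P=(Q,I,\delta)$ with states $Q$ and initial states $I\subseteq Q$.
Each transition in $\delta$ is a \emph{send} $q\xrightarrow{!a}q'$ or a \emph{receive} $q\xrightarrow{?a}q'$ of some $a\in D$.

A \emph{configuration} with $k$ clients is a tuple $c\in Q^k$, where $c[i]$ is the state of client~$i$.
In a \emph{step} $c\to c'$, one client takes a send of some message $a$, each member of some set of other clients takes a receive of $a$, and the remaining clients keep their states.
The sender and the receivers are said to \emph{move}.
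The set of receivers may be empty, in which case we call the send \emph{unheard}.

A \emph{computation} is a finite or infinite sequence of steps $\pi=c_0\to c_1\to\cdots$.
The number $k$ is arbitrary, but constant along $\pi$.
The computation is \emph{initialized} if $c_0\in I^k$, and its configurations are then called \emph{reachable}.
For infinite $\pi$, let $\Inf(\pi)$ be the set of clients that move infinitely often.
Given final states $F\subseteq Q$, let $\Fin(\pi)$ be the set of clients $i$ with $c_j[i]\in F$ for infinitely many~$j$.

\section{Liveness}

The problem and the theorem are those of~\cite{CMS19a}.

\problembox{Liveness Verification}
{A broadcast network $\mathcal N=(D,P)$ and a set $F\subseteq Q$.}
{Does some infinite initialized computation $\pi$ satisfy $\Fin(\pi)\neq\emptyset$?}

\begin{theorem}\label{thm:main}
Liveness Verification is $\PTime$-complete.
\end{theorem}

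We first determine where clients can be placed.
Let $R$ be the least set of states that contains $I$ and is closed under the following rule:
\begin{quote}
if $p\in R$ and $p\xrightarrow{!a}p'$, then $R$ contains $p'$, and it contains $q'$ for every receive $q\xrightarrow{?a}q'$ with $q\in R$.
\end{quote}
Applying the rule until nothing changes computes $R$ in polynomial time.

\begin{lemma}\label{lem:reach}
Reachable configurations contain only states from $R$.
Conversely, every finite list of states from $R$, with repetitions allowed, is occupied by distinct clients in some reachable configuration.
\end{lemma}

\begin{proof}
The first claim follows by induction on the number of steps.
For the second, let $C$ be the set of states that occur in reachable configurations.
Finite computations can be run one after the other on disjoint sets of clients, so the claim holds for lists over $C$.
In particular, for $p,q\in C$ we can bring one client to $p$ and another to $q$, and let the first send, either unheard or to the second.
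Hence $C$ is closed under the rule.
As $I\subseteq C$, we get $R\subseteq C$.
\qed
\end{proof}

Next, we describe the messages that can be sent forever.
For $M\subseteq D$, an \emph{$M$-path} is a path in $P$ on which every received message belongs to $M$.
Its sends are unrestricted, and it may be empty or repeat states.
Define
\[
\Phi(M)=\{\,a\in D\mid \text{there are $p\in R$, a send $p\xrightarrow{!a}q$, and an $M$-path from $q$ to $p$}\,\}.
\]
We call $M$ \emph{renewable} if $M\subseteq\Phi(M)$.

\begin{lemma}\label{lem:necessary}
The set $M$ of messages sent infinitely often in an infinite initialized computation is non-empty and renewable.
\end{lemma}

\begin{proof}
Since $D$ is finite, $M$ is non-empty, and on some suffix of the computation only messages from $M$ are sent or received.
Let $a\in M$.
There are finitely many clients and transitions, so some client takes the same send $p\xrightarrow{!a}q$ infinitely often.
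We have $p\in R$ by Lemma~\ref{lem:reach}.
Between two of these sends in the suffix, the client follows an $M$-path from $q$ to $p$.
\qed
\end{proof}

The converse is the main step.
As an example, take the cycle $p\xrightarrow{!a}q\xrightarrow{?a}r\xrightarrow{?a}p$.
A client has to receive $a$ twice for each time it sends $a$.
Still, two pairs of clients can keep each other going, because they can swap roles:
\[
(p,p,\;q,q)\;\to\;(q,p,\;r,r)\;\to\;(q,q,\;p,p).
\]
The general case works in the same way.

\begin{lemma}\label{lem:teams}
If $M$ is non-empty and renewable, then some infinite initialized computation sends every message of $M$ infinitely often.
\end{lemma}

\begin{proof}
For each $a\in M$, fix a send $p_a\xrightarrow{!a}q_a$ with $p_a\in R$ and an $M$-path $\rho_a$ from $q_a$ back to $p_a$.
Let $n\geq 1$ be at least the sum of the lengths of the paths $\rho_a$.
A \emph{team} consists of $n$ clients for each $a\in M$, called its \emph{$a$-clients}.
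The team is \emph{ready} if for every $a$ its $a$-clients are in $p_a$, and \emph{spent} if for every $a$ they are in $q_a$.
All these states lie in $R$.
By Lemma~\ref{lem:reach}, we can reach a configuration that contains a ready team $A$ and a disjoint spent team $B$.
All other clients stay idle from now on.

We let the teams swap roles.
For each $a\in M$ in turn, move the $a$-clients of $B$ along $\rho_a$ as a group.
They take a send one after the other, unheard.
They take a receive of a message $b\in M$ all in the same step.
The sender in that step is a $b$-client of $A$ that has not yet moved in this swap, and it takes $p_b\xrightarrow{!b}q_b$.
Such a client exists, because $A$ has $n$ many $b$-clients and the paths contain at most $n$ receives in total.
When all paths are completed, every client of $A$ that has not yet moved takes its send unheard.

Now $A$ is spent, $B$ is ready, and every message of $M$ has been sent.
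By symmetry, the swap can be repeated forever.
\qed
\end{proof}

It remains to find out whether a non-empty renewable set exists.

\begin{lemma}\label{lem:largest}
There is a renewable set $M^*$ that contains all renewable sets, and it can be computed in polynomial time.
\end{lemma}

\begin{proof}
The operator $\Phi$ is monotone.
Hence $D\supseteq\Phi(D)\supseteq\Phi^2(D)\supseteq\cdots$, and $M^*=\Phi^{|D|}(D)$ satisfies $M^*=\Phi(M^*)$.
If $M$ is renewable, then $M\subseteq\Phi^{|D|}(M)\subseteq M^*$.
Evaluating $\Phi$ takes one graph search in $P$ for each send.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
We claim that an instance is positive if and only if
\[
R\cap F\neq\emptyset\qquad\text{and}\qquad M^*\neq\emptyset .
\]
The conditions are necessary by Lemmas~\ref{lem:reach}, \ref{lem:necessary}, and~\ref{lem:largest}.
If they hold, bring a client to a final state by Lemma~\ref{lem:reach} and leave it there.
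Then run, on further clients, the computation that Lemma~\ref{lem:teams} gives for $M^*$.
This proves the claim, and with it membership in $\PTime$.

For hardness, take a circuit in which each gate is a constant $0$ or $1$, or the conjunction or disjunction of two earlier gates.
Deciding whether a given gate $o$ has value $1$ is $\PTime$-hard under logspace reductions~\cite{Gol77}.
Let both $Q$ and $D$ be the set of gates, let $I$ consist of the constants $1$, and let $F=\{o\}$.
The transitions are
\begin{align*}
&g\xrightarrow{!g}g &&\text{for every gate $g$,}\\
&h\xrightarrow{?h'}g &&\text{if $g=h\wedge h'$,}\\
&h\xrightarrow{?h}g\ \text{ and }\ h'\xrightarrow{?h'}g &&\text{if $g=h\vee h'$.}
\end{align*}
This instance is computable in logarithmic space.
The rule for $R$ adds a conjunction when both its inputs are in $R$, and a disjunction when one of them is.
So $R$ is the set of gates with value $1$.
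If $o\in R$, a client can reach $o$ and then take $o\xrightarrow{!o}o$ forever.
Otherwise no client is ever in a final state.
\qed
\end{proof}

The definition of $\Fin(\pi)$, taken from~\cite{CMS19a}, counts a client that rests in a final state forever.
For model checking one wants this client to keep moving.
The same set $M^*$ decides this stricter problem.

\begin{corollary}\label{cor:moving}
An infinite initialized computation $\pi$ with $\Fin(\pi)\cap\Inf(\pi)\neq\emptyset$ exists if and only if there is a non-empty $M^*$-path from some $f\in R\cap F$ to itself.
Deciding this is $\PTime$-complete.
\end{corollary}

\begin{proof}
A client in $\Fin(\pi)\cap\Inf(\pi)$ is infinitely often in the same state $f\in R\cap F$.
By Lemmas~\ref{lem:necessary} and~\ref{lem:largest}, it eventually receives only messages from $M^*$.
Two later visits to $f$ with a move in between give the path.

Conversely, bring a client to $f$.
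We let it repeat the path forever, with all its sends unheard.
If the path has no receives, the client needs no help.
Otherwise $M^*\neq\emptyset$, and we run the computation of Lemma~\ref{lem:teams} for $M^*$ on further clients.
For each receive, the client waits until the message is next sent and joins the receivers of that step.

The condition is checked by graph search, and the reduction above applies unchanged.
\qed
\end{proof}

\section{Fair Liveness}

An infinite computation $\pi$ is \emph{fair} if $\Inf(\pi)\subseteq\Fin(\pi)$, that is, if no client moves forever while eventually avoiding the final states.

\problembox{Fair Liveness Verification}
{A broadcast network $\mathcal N=(D,P)$ and a set $F\subseteq Q$.}
{Does $\mathcal N$ have a fair initialized computation?}

The following theorem is also from~\cite{CMS19a}.
To prove it, we only have to route the returning clients through $F$.

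\begin{theorem}
Fair Liveness Verification is $\PTime$-complete.
\end{theorem}

\begin{proof}
Define $\Phi_F$ like $\Phi$, but require the $M$-path from $q$ to $p$ to contain a state of $F$, possibly as an endpoint.
We claim that a fair initialized computation exists if and only if $M\subseteq\Phi_F(M)$ for some $M\neq\emptyset$.

Given a fair initialized computation, follow the proof of Lemma~\ref{lem:necessary}.
The client chosen there moves infinitely often, so it is in a final state infinitely often.
We can thus pick its two sends with a visit to $F$ in between, which shows $M\subseteq\Phi_F(M)$.
Conversely, follow the proof of Lemma~\ref{lem:teams} with paths $\rho_a$ that contain a final state.
Only members of the teams move infinitely often, and each $a$-client traverses $\rho_a$ in every second swap.
Hence the computation is fair.

The operator $\Phi_F$ is monotone.
It is evaluated in polynomial time by searching, for each send $p\xrightarrow{!a}q$ with $p\in R$ and each $f\in F$, for $M$-paths from $q$ to $f$ and from $f$ to $p$.
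As in Lemma~\ref{lem:largest}, the largest $M$ with $M\subseteq\Phi_F(M)$ is $\Phi_F^{|D|}(D)$, and we test whether it is empty.

For hardness, use the reduction from Theorem~\ref{thm:main}.
If $o\in R$, the computation given there is fair.
Otherwise every infinite initialized computation has $\Fin(\pi)=\emptyset\neq\Inf(\pi)$.
\qed
\end{proof}

\end{document}
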